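\documentclass{amsart}
\usepackage{amsmath,amssymb}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\Kbar}{{\overline{K}}}
\newcommand{\kbar}{{\overline{k}}}
\newcommand{\Sel}{S^{(2)}}
\renewcommand{\phi}{\varphi}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}
\title{Visualising several elements of Sha[2] in one Abelian surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be an elliptic curve over a number field $K$. We show that any three
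elements of $\Sha(E/K)[2]$ are visible in a common Abelian surface. The surface
can be chosen in infinitely many ways, as the Jacobian of a curve of genus $2$.
Visibility in a common surface was previously known for at most two elements.

We also show that the statement does not extend to arbitrarily many elements.
There are elliptic curves over $\QQ$ with ten elements of $\Sha[2]$ that are not
visible in a common surface, and curves for which the part of $\Sha[2]$ visible
in any one surface has arbitrarily large index.
\end{abstract}
\maketitle

\section{Introduction}

A $2$-descent on an elliptic curve $E_1$ over a number field $K$ computes the
Selmer group $\Sel(E_1/K)$, which is an extension of $\Sha(E_1/K)[2]$ by
$E_1(K)/2E_1(K)$. A Selmer class that does not come from a rational point of
$E_1$ may still come from a rational point of another curve. Following Mazur, an
element of $\Sha(E_1/K)$ is called \emph{visible} in an Abelian variety
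$A\supset E_1$ over $K$ if it vanishes in $H^1(K,A)$. Cremona and Mazur
\cite{CM} found many examples in which the whole Shafarevich-Tate group is
visible in a single Abelian surface. We study to what extent this is forced for
the $2$-torsion.

If $E_2$ is an elliptic curve over $K$ with an isomorphism
$\Delta:=E_1[2]\simeq E_2[2]$, then $E_1$ embeds in the quotient
$(E_1\times E_2)/\Delta$ by the graph of that isomorphism.

\begin{theorem}\label{thm:three}
Let $E_1$ be an elliptic curve over a number field $K$ and let
$\xi_1,\xi_2,\xi_3\in\Sha(E_1/K)[2]$. There are infinitely many elliptic curves
$E_2$ over $K$, pairwise non-isomorphic over $\Kbar$, with isomorphisms
$E_1[2]\simeq E_2[2]$, such that $\xi_1,\xi_2,\xi_3$ are all visible in
$A=(E_1\times E_2)/\Delta$ and $A$ is the Jacobian of a curve of genus $2$.
\end{theorem}

For one element this is due to Bruin \cite[Theorem~1.1]{Bruin}; see also Klenke
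\cite{Klenke}. Fisher \cite[Theorem~1.2]{Fisher} recently proved that any two
elements are visible in a common surface, using intersections of two quadrics
that are birational to Brauer-Severi threefolds. For three elements we use
conics over a quartic algebra. The construction is effective and does not assume
that $\Sha$ is finite.

\begin{corollary}
If $\#\Sha(E_1/K)[2]=2^s$, then all of $\Sha(E_1/K)[2]$ is visible in an Abelian
variety of dimension $1+\lceil s/3\rceil$.
\end{corollary}

\begin{proof}
We may assume $s>0$. Divide a basis into $m=\lceil s/3\rceil$ sets of at most
three elements, and visualise these in surfaces $A_1,\ldots,A_m$. Take the
quotient of $A_1\times\cdots\times A_m$ by the kernel of the sum map
$E_1^m\to E_1$. It has dimension $m+1$, and each $A_i$ embeds in it compatibly
with $E_1$.
\end{proof}

The natural question is whether one surface always suffices for all of
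$\Sha[2]$. It does not, even for the congruent number curves
$$E^{(D)}:Y^2=X^3-D^2X.$$

\begin{theorem}\label{thm:ten}
{\rm (a)} For every $n\geq 1$ there are infinitely many square-free $D$ such
that $E^{(D)}(\QQ)$ is finite,
$\Sha(E^{(D)}/\QQ)[2]\simeq(\ZZ/2\ZZ)^{4n+2}$, and for every Abelian surface
$A\supset E^{(D)}$ over $\QQ$ the subgroup of $\Sha(E^{(D)}/\QQ)[2]$ visible in
$A$ has index at least $2^{n-2}$.

{\rm (b)} For infinitely many square-free $D$, there are ten elements of
$\Sha(E^{(D)}/\QQ)[2]$ that are not visible in a common Abelian surface.
\end{theorem}

No condition is imposed on a polarisation of $A$ or on the degree of an isogeny
splitting it. Fisher \cite{invis} gave single elements of orders $6$ and $7$
that are not visible in any surface; for those orders the modular curves
parametrising congruent elliptic curves have positive genus. For order $2$ there
are plenty of congruent curves. The obstruction we use is that a certain sum of
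two values of the Cassels-Tate pairing is the same on all of them for which it
is defined (Proposition~\ref{prop:invariant}).

Let $r$ be the largest integer such that any $r$ elements of $\Sha[2]$, of any
elliptic curve over any number field, are visible in a common surface. The two
theorems show that $r$ exists and that $3\leq r\leq 9$. We do not determine its
exact value.

\section{Selmer groups}
\subsection{The Kummer map and the Cassels-Tate pairing}

For a field $k$ of characteristic $0$ we write $G_k$ for its absolute Galois
group, and for an elliptic curve $E$ over $k$ we write
$\mu:E(k)\to H^1(k,E[2])$ for the Kummer map. Over a number field $K$, the group
$\Sel(E/K)$ consists of the classes that lie in $\mu(E(K_v))$ at every place
$v$. We write $G_v\subset G_K$ for a decomposition group. We identify $\mu_2$
with $\FF_2$, write characters and cochains additively, and let $\chi_m$ be the
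character of $k(\sqrt m)/k$.

Suppose that $E[2]\subset E(K)$, so that
$$H^1(K,E[2])=\Hom(G_K,E[2])=\Hom(G_K,\FF_2)\otimes E[2].$$
The Cassels-Tate pairing induces an alternating bilinear form
$\langle\ ,\ \rangle_E$ on $\Sel(E/K)$, with values in
$\frac12\ZZ/\ZZ=\FF_2$, whose kernel contains $\mu(E(K))$ \cite{Cassels}. We use
the following description of it \cite[Proposition~I.6.9 and its proof]{Milne}, in
which cup products are taken with the Weil pairing $e$ on $E[2]$.

Let $a,b\in\Sel(E/K)$. Choose a cochain $\tilde a:G_K\to E[4]$ with
$2\tilde a=a$. Then $d\tilde a$ takes values in $E[2]$, and
$d\tilde a\cup b=d\varepsilon$ for some $2$-cochain $\varepsilon$ with values in
$\Kbar^*$. For each $v$, choose a cocycle $\tilde a_v:G_v\to E[4]$ that is
trivial in $H^1(K_v,E)$ and satisfies $2\tilde a_v=a$. Then
\begin{equation}\label{eq:CT}
\langle a,b\rangle_E=\sum_v\inv_v\bigl((\tilde a-\tilde a_v)\cup b-\varepsilon\bigr).
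\end{equation}
Note that an $\FF_2$-valued $2$-cocycle inflated from the unramified quotient
$\widehat\ZZ$ of $G_v$ has invariant $0$.

\subsection{Two-descent and quartic algebras}\label{sec:quartic}

Let $F$ be an \'etale $k$-algebra of degree $4$, with norm $N$, and let
$Z=\Hom_k(F,\kbar)$, so that $F\otimes\kbar=\kbar^Z$. Define $\Delta_F$ by the
exact sequence
$$0\to\Delta_F\to\mu_2^Z/\mu_2\stackrel{N}{\to}\mu_2\to0.$$
The non-trivial coset of $\Delta_F$ consists of the classes of the vectors with
a single entry $-1$. This makes $Z$ a torsor under $\Delta_F$, and its class
$[Z]$ generates the kernel of $H^1(k,\Delta_F)\to H^1(k,\mu_2^Z/\mu_2)$. Kummer
theory gives an exact sequence
\begin{equation}\label{eq:kummer}
0\to F^*/k^*F^{*2}\to H^1(k,\mu_2^Z/\mu_2)\to\mathrm{Br}(k).
\end{equation}
We say that $\alpha\in F^*$ \emph{represents} $\delta\in H^1(k,\Delta_F)$ if the
two have the same image in the middle group. In that case $N(\alpha)$ is a
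square, and the classes represented by $\alpha$ are $\delta$ and $\delta+[Z]$.
In particular,
\begin{equation}\label{eq:trivial}
\alpha\in k^*F^{*2}\quad\Longleftrightarrow\quad\delta\in\{0,[Z]\}.
\end{equation}

Suppose that $F=k[\phi]$ and $c\in k^*$. Let $C$ be the smooth complete curve
$Y^2=cN(X-\phi)$ and let $E$ be its Jacobian. The points with $Y=0$ are
$R_i=(\phi_i,0)$, for $i\in Z$. We identify $E[2]$ with $\Delta_F$ by sending
$[R_i-R_j]$ to the vector with entries $-1$ at $i$ and $j$. The next lemma is
the usual description of descent on such a curve; compare \cite{PS}.

\begin{lemma}\label{lem:descent}
Let $P,P'\in C(k)$ be different from the $R_i$. Then $[Z]\in\mu(E(k))$, and
$\mu([P-P'])$ is represented by $(X(P)-\phi)/(X(P')-\phi)$. At a point at
infinity, $X-\phi$ is to be read as $1$.
\end{lemma}

\begin{proof}
Let $\iota$ be the involution $Y\mapsto-Y$. The halves of $[P-\iota P]$ are the
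$[P-R_i]$, so $\mu([P-\iota P])=[Z]$.

For the second claim we may assume, after a M\"obius transformation, that $P$
and $P'$ are affine. The equations
$$r^2=\frac{X-\phi}{X(P')-\phi},\qquad N(r)=\frac{Y}{Y(P')},
\qquad r\in(F\otimes\kbar)/\pm1,$$
define a cover of $C$ with group $\Delta_F$. Geometrically it is obtained by
adjoining square roots of the functions $(X-\phi_i)/(X-\phi_j)$, whose divisors
are $2R_i-2R_j$. So, when $C$ is identified with $E$ by taking $P'$ as origin,
it is a twist of multiplication by $2$. Translation by $T\in E[2]$ multiplies
$r_i/r_j$ by $e(T,[R_i-R_j])$, which agrees with our identification
$E[2]=\Delta_F$. The twist is trivial, since $r=1$ is a rational point above
$P'$. Hence the fibre above $P$ has class $\mu([P-P'])$. Forgetting the second
equation gives its image in $H^1(k,\mu_2^Z/\mu_2)$.
\end{proof}

\section{Abelian surfaces containing an elliptic curve}

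We need a sufficient and a necessary condition for visibility. The first is
standard. Throughout, $K$ is a number field and $\Delta=E_1[2]$.

\begin{lemma}\label{lem:suff}
Suppose that $E_2[2]\simeq\Delta$ and $\delta\in\Sel(E_1/K)\cap\mu(E_2(K))$.
Then the image of $\delta$ in $\Sha(E_1/K)$ is visible in
$A=(E_1\times E_2)/\Delta$.
\end{lemma}

\begin{proof}
The maps $\Delta\to E_1\to A$ and $\Delta\to E_2\to A$ agree, and $\delta$
vanishes in $H^1(K,E_2)$.
\end{proof}

\begin{lemma}\label{lem:nec}
Suppose that $E_1(K)$ is finite and contains $\Delta$. Let $A\supset E_1$ be any
Abelian surface over $K$, and let $V\subset\Hom(G_K,\Delta)$ be a finite subspace
that vanishes in $H^1(K,A)$. Then $V$ has a subspace $V'$ of codimension at most
$2$ for which one of the following holds.
\begin{itemize}
\item[(a)] All elements of $V'$ take values in one proper subgroup of $\Delta$.
\item[(b)] $V'\subset\mu(E_2(K))$ for an elliptic curve $E_2$ with
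$E_2[2]\simeq\Delta$.
\end{itemize}
\end{lemma}

\begin{proof}
By Poincar\'e reducibility there is an elliptic curve $E_2\subset A$ over $K$
with $E_1\cap E_2$ finite. Let $\Gamma$ be the group of $Q\in A(\Kbar)$ for which
the cocycle $g\mapsto gQ-Q$ is an element of $V$. By assumption $\Gamma\to V$ is
onto. Let $V'$ be the image of $\Gamma\cap E_2$.

We have $2\Gamma\subset A(K)$, and the elliptic curve $A/E_2$ has rank $0$, being
isogenous to $E_1$. So the image of $\Gamma$ in $A/E_2$ is finite, and therefore
generated by two elements. It follows that $\dim V/V'\leq2$. The elements of
$V'$ take values in $\Delta\cap E_2$. If this is a proper subgroup of $\Delta$,
then (a) holds. Otherwise $\Delta=E_2[2]$, and the cocycle of
$Q\in\Gamma\cap E_2$ is $\mu(2Q)$.
\end{proof}

\section{Conics over quartic algebras}\label{sec:three}

In this section we prove Theorem~\ref{thm:three}. We reduce it to the splitting
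of a quaternion algebra, prove a local-global principle for that problem under
two conditions, and then show that the $\xi_i$ can be lifted to the Selmer group
in such a way that the conditions hold.

\subsection{Reduction to a quaternion algebra}

Let $x,y,z\in\Sel(E_1/K)$. The $2$-covering belonging to $x+y$ has an everywhere
locally soluble quartic model
$$C:Y^2=cN(X-\theta),\qquad F=K[\theta];$$
see \cite[\S2.2]{Bruin} or \cite[\S2]{Fisher}. Its fibre above the origin of
$E_1$ consists of the points with $Y=0$. Thus, in the notation of
Section~\ref{sec:quartic}, we have $\Delta=\Delta_F$ and $[Z]=x+y$. We put
$F_v=F\otimes K_v$ and write $(\ ,\ )$ for the class of a quaternion algebra.

\begin{prop}\label{prop:conic}
There are $\alpha,\beta\in F^*$ representing $z$ and $x$ respectively. For any
such elements the following hold.
\begin{itemize}
\item[(a)] For every $v$ there are $a_v,b_v\in K_v^*$ with
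$(a_v\alpha,b_v\beta)=0$ in $\mathrm{Br}(F_v)$.
\item[(b)] If there are $a,b\in K^*$ with $(a\alpha,b\beta)=0$ in
$\mathrm{Br}(F)$, then there are elliptic curves $E_2$ over $K$, with infinitely
many $j$-invariants, such that $E_2[2]\simeq\Delta$ and $x,y,z\in\mu(E_2(K))$.
\end{itemize}
\end{prop}

\begin{proof}
The set $C(K_v)$ is a principal homogeneous space under $E_1(K_v)$, and
$2E_1(K_v)$ is infinite. So we can find affine points $P_0,P_1,P_2\in C(K_v)$,
with $Y\neq0$ and with distinct coordinates $X_0,X_1,X_2$, such that
$\mu([P_1-P_0])=z$ and $\mu([P_2-P_0])=x$ over $K_v$. By
Lemma~\ref{lem:descent}, the images of $z$ and $x$ in $\mathrm{Br}(K)$ under
\eqref{eq:kummer} are everywhere locally trivial. Hence they are trivial, and
$\alpha,\beta$ exist. The same lemma gives
$$\frac{X_1-\theta}{X_0-\theta}\in\alpha K_v^*F_v^{*2},\qquad
\frac{X_2-\theta}{X_0-\theta}\in\beta K_v^*F_v^{*2}.$$
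Dividing the identity
$$(X_2-X_0)(X_1-\theta)+(X_0-X_1)(X_2-\theta)=(X_2-X_1)(X_0-\theta)$$
by its right hand side, we get $a_v\alpha u^2+b_v\beta w^2=1$ with
$u,w\in F_v^*$. This proves (a).

In the situation of (b), the conic
\begin{equation}\label{eq:conic}
a\alpha u^2+b\beta w^2=1
\end{equation}
has a rational parametrisation $(u(t),w(t))$ over $F$, with $u(t)$ non-constant
on each field factor of $F$. Put $\phi=a\alpha u(t)^2$. As $t$ runs through $F$,
its four conjugates run through a Zariski dense subset of $\Kbar^4$, and hence
so do those of $\phi$. We can therefore arrange that $\phi$ generates $F$, that
$\phi$ and $1-\phi$ are invertible, and that the cross-ratio of the conjugates
of $\phi$ avoids any given finite set.

Let $E_2$ be the Jacobian of
\begin{equation}\label{eq:E2}
Y^2=N(X-\phi).
\end{equation}
Then $E_2[2]=\Delta_F=\Delta$, and $j(E_2)$ takes infinitely many values. Since
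$N(\alpha)$ and $N(\beta)$ are squares, \eqref{eq:E2} has rational points with
$X=\infty,0,1$. At these points $X-\phi$ takes the values $1$, $-a\alpha u^2$
and $b\beta w^2$. By Lemma~\ref{lem:descent}, the group $\mu(E_2(K))$ contains
$[Z]=x+y$, one of $z,z+[Z]$, and one of $x,x+[Z]$. So it contains $x,y,z$.
\end{proof}

\subsection{A local-global principle}

For biquadratic $F$, equations of the shape $(a\alpha,b\beta)=0$ occur in the
work of Guillot, Min\'a\v{c} and Topaz on Massey products, and Wittenberg's
appendix \cite{GMT} studies the local-global principle for them. We need
arbitrary quartic algebras, and give a direct argument. A \emph{Frobenian set}
will mean the preimage in $G_K$ of a conjugation-stable subset of a finite
quotient.

\begin{lemma}\label{lem:approx}
Let $\Sigma\subset G_K$ be a Frobenian set on which no non-zero character
$G_K\to\FF_2$ vanishes identically. Let $S$ be a finite set of places containing
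the infinite ones and those ramified in the quotient defining $\Sigma$. Given
$c_v\in K_v^*$ for $v\in S$, there is $c\in K^*$ such that $c\in c_vK_v^{*2}$
for $v\in S$, and such that every $v\notin S$ with $v(c)$ odd has its Frobenius
in $\Sigma$.
\end{lemma}

\begin{proof}
Let $P$ be the set of $v\notin S$ with Frobenius in $\Sigma$. Consider the open
subgroup of the id\`ele group generated by $K^*$, the squares,
$\prod_{v\notin S}\mathcal O_v^*$, and the $K_v^*$ for $v\in P$. If it were
proper, class field theory would give a quadratic extension in which all
$v\in P$ split. By Chebotarev's theorem its character would vanish on $\Sigma$.
So the subgroup contains the id\`ele with components $c_v$ on $S$ and $1$
elsewhere, which is the assertion.
\end{proof}

For $\delta\in H^1(K,\Delta)$, let $Z_\delta$ be the corresponding torsor under
$\Delta$ and put
\begin{align*}
\Omega(\delta)&=\{g\in G_K: g\text{ fixes a point of }Z_\delta\},\\
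I(\delta)&=\{\chi\in\Hom(G_K,\FF_2):\chi\text{ vanishes on }\Omega(\delta)\}.
\end{align*}
Thus $g\in\Omega(\delta)$ precisely if $\delta$ vanishes over the fixed field of
$g$.

\begin{prop}\label{prop:hasse}
Suppose that
\begin{itemize}
\item[(i)] $I(x)\cap I(y)=0$ and $\Omega(x)\neq\Omega(y)$;
\item[(ii)] $I(z)\cap I(z+x)\cap I(z+y)\cap I(z+x+y)=0$.
\end{itemize}
Then there are $a,b\in K^*$ with $(a\alpha,b\beta)=0$ in $\mathrm{Br}(F)$.
\end{prop}

\begin{proof}
Let $L/K$ be a finite Galois extension over which all points of
$Z_x,Z_y,Z_z,Z$ and all square roots of $\beta$ in $F\otimes\Kbar$ are defined.
Let $S$ consist of the infinite places, the places above $2$, the places
ramified in $L$, and those above which $\alpha$ or $\beta$ is not a unit. For
$v\in S$, fix $a_v,b_v$ as in Proposition~\ref{prop:conic}(a).

\emph{Choice of $b$.} Let $\Sigma_1$ be the union of the $\Omega(\delta)$ for
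$\delta\in z+\langle x,y\rangle$. Suppose that $v\notin S$ has Frobenius in
$\Sigma_1$. Then over $K_v$ one of $z,z+x$ lies in $\{0,x+y\}$. By
\eqref{eq:trivial}, one of $\alpha,\alpha\beta$ lies in $c_vF_v^{*2}$ for some
$c_v\in K_v^*$. So for \emph{every} $b\in K_v^*$ we have
$(a_v\alpha,b\beta)=0$, with $a_v=c_v$ in the first case and $a_v=-bc_v$ in the
second.

Fix a place $v_0\notin S$ that splits completely in $L$; its Frobenius lies in
$\Sigma_1$. By (ii) we can apply Lemma~\ref{lem:approx} to $\Sigma_1$ and
$S\cup\{v_0\}$. We obtain $b\in K^*$ with $b\in b_vK_v^{*2}$ for $v\in S$ and
$v_0(b)$ odd, such that all $v\notin S$ with $v(b)$ odd have Frobenius in
$\Sigma_1$. Put $S'=S\cup\{v:v(b)\text{ odd}\}$. For each $v\in S'$ we now have
$a_v\in K_v^*$ with $(a_v\alpha,b\beta)=0$. Moreover $\sqrt b\notin L$, because
$v_0(b)$ is odd.

\emph{Choice of $a$.} Let $\Sigma_2$ be the set of $g\in G_K$ that fix a square
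root of $b\beta$ in $F\otimes\Kbar$. It is a Frobenian set, defined by
$\Gal(L(\sqrt b)/K)$. We check that Lemma~\ref{lem:approx} applies to it.

Let $g\in\Omega(x)\cup\Omega(y)$. Over the fixed field of $g$ we have
$x\in\{0,x+y\}$. By \eqref{eq:trivial}, there is a square root $r$ of $\beta$
with $gr=\pm r$. Hence one of the two extensions of $g|_L$ to $L(\sqrt b)$ fixes
$r\sqrt b$, and so lies in $\Sigma_2$.

By (i), some $g$ lies in exactly one of $\Omega(x),\Omega(y)$. Such a $g$ has no
fixed point on $Z=Z_{x+y}$, so its orbits on $Z$ have even length. Thus there is
$\eta\in\mu_2^Z$ with $g\eta=-\eta$. Using both $r$ and $\eta r$, we see that
both extensions of this $g|_L$ lie in $\Sigma_2$.

Now let $\chi$ be a quadratic character vanishing on $\Sigma_2$. It vanishes on
$G_{L(\sqrt b)}\subset\Sigma_2$. By the last paragraph it vanishes on $G_L$, and
by the one before, it then vanishes on $\Omega(x)\cup\Omega(y)$. So $\chi=0$ by
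(i).

Lemma~\ref{lem:approx}, applied to $\Sigma_2$ and $S'$, gives $a\in K^*$ with
$a\in a_vK_v^{*2}$ for $v\in S'$, such that $b\beta\in F_v^{*2}$ whenever
$v\notin S'$ and $v(a)$ is odd. At all these places $(a\alpha,b\beta)$ vanishes.
Above the remaining places the residue characteristic is odd and both entries
have even valuation, so it vanishes there too. Hence $(a\alpha,b\beta)=0$.
\end{proof}

\subsection{Choosing the Selmer classes}

\begin{lemma}\label{lem:lift}
Every subgroup of order $8$ of $\Sha(E_1/K)[2]$ is generated by the images of
classes $x,y,z\in\Sel(E_1/K)$ that satisfy {\rm (i)} and {\rm (ii)}.
\end{lemma}

\begin{proof}
Let $V\subset\Sel(E_1/K)$ be a subspace mapping isomorphically onto the given
subgroup, and let $G$ be the image of $G_K$ in $\Aut(\Delta)\simeq S_3$. The
action of $G_K$ on $Z_\delta$ has an image $G_\delta\subset\Delta\rtimes G$ that
surjects onto $G$. The group $I(\delta)$ consists of the quadratic characters of
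$G_\delta$ that vanish on all point stabilisers.

If $G\neq1$, then $H^1(G,\Delta)=0$. In that case $\delta$ is determined by its
restriction $\delta':G_{K(\Delta)}\to\Delta$, which is a $G_K$-equivariant
homomorphism with kernel $\Omega(\delta)\cap G_{K(\Delta)}$.

\emph{Case 1: $3$ divides $\#G$.} For $\delta\neq0$ the map $\delta'$ is onto,
so $G_\delta$ is $A_4$ or $S_4$. These groups are generated by their point
stabilisers, so $I(\delta)=0$. Two non-zero maps $\delta'$ with the same kernel
differ by an element of $\Aut_G(\Delta)$, a group of order at most $3$. Among
the seven non-zero elements of $V$ we can therefore find $x,y$ with
$\Omega(x)\neq\Omega(y)$. Take any $z$ completing a basis.

\emph{Case 2: $G=\{1,s\}$ has order $2$.} Let $T\in\Delta$ be the non-zero fixed
point, and let $\bar\delta$ be the image of $\delta$ in
$H^1(K,\Delta/\langle T\rangle)=\Hom(G_K,\FF_2)$. We claim that
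$I(\delta)=\langle\bar\delta\rangle$. The elements of $\Delta\rtimes G$ with a
fixed point are $(0,1)$, $(0,s)$ and $(T,s)$. Those that lie in $G_\delta$
generate $\ker\bar\delta=G_\delta\cap(\langle T\rangle\times G)$, unless this
kernel is $\langle(T,1)\rangle$. In that exceptional case $G_\delta$ is cyclic
of order $4$, and $\bar\delta$ is its only non-zero quadratic character. This
proves the claim.

If $\delta\mapsto\bar\delta$ is non-zero on $V$, choose a basis with
$\bar x\neq\bar y$. Then $I(x)$ and $I(y)$ are distinct groups of order at most
$2$, which gives (i). The same holds for $I(z)$ and $I(z+x+y)$, which gives (ii).
If $\delta\mapsto\bar\delta$ is zero on $V$, then all $I(\delta)$ vanish and all
$\delta'$ take values in $\langle T\rangle$. Distinct classes then have distinct
kernels, and any basis will do.

\emph{Case 3: $G=1$.} Here we may have to change $V$. Choose a two-dimensional
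subspace $M\subset\mu(E_1(K))$ and put $W=V\oplus M$, so that $\#W=32$. We look
for $x,y,z\in W$ that form a basis modulo $M$. Using the three non-zero linear
forms on $\Delta$, write each class as a triple of characters
$\delta=(\delta_1,\delta_2,\delta_3)$ with sum zero. Then
$$\Omega(\delta)=\ker\delta,\qquad I(\delta)=\{0,\delta_1,\delta_2,\delta_3\}.$$
For non-zero $x,y$, the first half of (i) thus implies the second. The subspaces
$W_j=\{\delta\in W:\delta_j=0\}$ intersect pairwise in $0$. After renumbering the
components, there are three possibilities.

(3a) \emph{All $W_j$ lie in $M$.} Then $\sum_j\#W_j\leq6$. Pick $y\notin M$. At
most $3\cdot6$ elements $x\in W$ have $I(x)\cap I(y)\neq0$, and
$\#\langle M,y\rangle=8$. Since $18+8<32$, some $x\notin\langle M,y\rangle$
satisfies (i). Take any $z$ completing a basis modulo $M$. Each component is
injective on $z+\langle x,y\rangle$. So a given character is a component of at
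most three of these four classes, which gives (ii).

(3b) \emph{$W_1=W$.} All classes have the form $(0,\chi,\chi)$, so
$I(\delta)\cap I(\delta^*)=0$ whenever $\delta\neq\delta^*$. Any basis modulo
$M$ will do.

(3c) \emph{$W_1\not\subset M$ and $W_1\neq W$.} Choose
$y=(0,\chi,\chi)\in W_1\setminus M$ such that the first components of the
elements of $W$ do not all lie in $\langle\chi\rangle$. This is automatic unless
those components span a line. In that case $\#W_1=16$ and only one value of
$\chi$ is excluded, so the choice is possible. A group is not the union of two
proper subgroups, so there is $x\notin\langle M,y\rangle$ with
$x_1\notin\langle\chi\rangle$. At most one of $x_2,x_3$ lies in
$\langle\chi\rangle$. Replacing $x$ by $x+y$ if necessary, we may assume that
neither equals $\chi$. Then (i) holds.

Suppose that a character $\nu$ is a component of all four members of a coset of
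$\langle x,y\rangle$. The coset consists of two pairs $\{\delta,\delta+y\}$. The
first component is constant on each pair, and the two constants differ by
$x_1\neq0$. In a pair whose first component is not $\nu$, one member $\delta$
must satisfy $\delta_2=\nu$ and $\delta_3+\chi=\nu$, so that
$\delta=(\chi,\nu,\nu+\chi)$. As the two constants differ, exactly one pair is
of this kind and the other has first component $\nu$. Hence $\nu=\chi+x_1$, and
the coset is determined by $x$ and $y$. So (ii) fails for at most one coset
$z+\langle x,y\rangle$. There are four cosets in $W$ outside
$\langle M,x,y\rangle$, so we can choose $z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
If the $\xi_i$ are independent, choose $x,y,z$ by Lemma~\ref{lem:lift} and then
$a,b$ by Proposition~\ref{prop:hasse}. Otherwise, choose $y,z$ whose images
generate $\langle\xi_1,\xi_2,\xi_3\rangle$, and take $x=0$ and $\beta=a=b=1$. In
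both cases Proposition~\ref{prop:conic}(b) and Lemma~\ref{lem:suff} give curves
$E_2$, with infinitely many $j$-invariants, such that the $\xi_i$ are visible in
$A$.

By \cite[\S3]{HLP}, the quotient of $E_1\times E_2$ by the graph of a Galois
isomorphism $E_1[2]\to E_2[2]$ is the Jacobian of a curve of genus $2$ over $K$,
unless that isomorphism is induced by an isomorphism $E_1\to E_2$ over $\Kbar$.
So it suffices to discard the curves with $j(E_2)=j(E_1)$.
\end{proof}

\section{Congruent number curves}\label{sec:ten}

In this section $K=\QQ$, and we prove Theorem~\ref{thm:ten}. We identify the
groups $E^{(D)}[2]$ with one trivial Galois module $\Delta$, with basis
$e_1,e_2$. As usual we also write classes in $H^1(\QQ,\Delta)$ as triples in
$\QQ^*/\QQ^{*2}$ with product $1$, so that $\mu(X,Y)=(X+D,X,X-D)$.

\subsection{An invariant of the Cassels-Tate pairing}

Call a square-free $d>0$ \emph{admissible} if its prime factors are congruent to
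$1$ modulo $8$ and are squares modulo each other. Let $U_d$ be the span of the
$\chi_p$ with $p\mid d$. The restriction of $U_d$ to any $G_v$ has dimension at
most $1$: it is zero for $v=2,\infty$, spanned by $\chi_p$ for $v=p\mid d$, and
unramified otherwise.

\begin{lemma}\label{lem:selmer}
If $d$ is admissible, then
$\Sel(E^{(d)}/\QQ)=\langle a_0,b_0\rangle\oplus(U_d\otimes\Delta)$, where
$a_0=(2,-1,-2)$ and $b_0=(1,-1,-1)$.
\end{lemma}

\begin{proof}
For $d=1$ this is the classical descent on $Y^2=X^3-X$. In general, the local
conditions at $2$ and $\infty$ are those for $d=1$. At a prime not dividing $2d$
the condition is to be unramified. At $p\mid d$ the group $\mu(E^{(d)}(\QQ_p))$
has order $4$ and contains the images $(1,p,p)$ and $(p,1,p)$ of two torsion
points, so it is $\chi_p\otimes\Delta$. Thus the right hand side lies in the
Selmer group. Conversely, any Selmer class can be made unramified at all odd
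primes by adding an element of $U_d\otimes\Delta$, and it then lies in
$\Sel(E^{(1)}/\QQ)$.
\end{proof}

Fix an admissible $d$ and put $U=U_d$. For a bilinear form $\omega$ on
$U\otimes\Delta$ we define an alternating form $\omega^\flat$ on $U$ by
$$\omega^\flat(\alpha,\beta)=\omega(\alpha e_1,\beta e_2)+\omega(\beta e_1,\alpha e_2).$$
Its rank is at most twice that of $\omega$. Let $B$ be the form obtained in this
way from the Cassels-Tate pairing of $E^{(d)}$. Formulas for that pairing in
terms of quartic and R\'edei symbols are given by Xu \cite{Xu}. What matters for
us is that $B$ does not depend on the curve.

\begin{prop}\label{prop:invariant}
Let $\alpha,\beta\in U$, and let $E$ be any elliptic curve over $\QQ$ with an
isomorphism $E[2]\simeq\Delta$ such that
$\langle\alpha,\beta\rangle\otimes\Delta\subset\Sel(E/\QQ)$. Then
$$\langle\alpha e_1,\beta e_2\rangle_E+\langle\beta e_1,\alpha e_2\rangle_E=B(\alpha,\beta).$$
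For distinct primes $p,q\mid d$ we have
$(-1)^{B(\chi_p,\chi_q)}=\left(\frac pq\right)_4\left(\frac qp\right)_4$.
\end{prop}

\begin{proof}
Choose $R\in E[4]$ with $2R=e_1$, and let $\rho(g)$ be the coefficient of $e_1$
in $gR-R\in\Delta$. Then $\rho$ is a character. Lift $\alpha e_1$ to the cochain
$\tilde\alpha$ with $\tilde\alpha(g)=R$ if $\alpha(g)=1$ and $\tilde\alpha(g)=0$
otherwise. Define $\tilde\beta$ likewise. We have
$$d\tilde\alpha(g,h)=\alpha(h)(gR-R)+\alpha(g)\alpha(h)e_1,$$
so the coefficient of $e_1$ in $d\tilde\alpha$ is $(\rho+\alpha)\cup\alpha$.
Therefore
\begin{equation}\label{eq:sum}
d\tilde\alpha\cup\beta e_2+d\tilde\beta\cup\alpha e_2=
\alpha\cup\alpha\cup\beta+\beta\cup\beta\cup\alpha
+\rho\cup(\alpha\cup\beta+\beta\cup\alpha).
\end{equation}

The pointwise product $\alpha\cdot\beta$ has coboundary
$\alpha\cup\beta+\beta\cup\alpha$. Using quartic Dirichlet characters modulo the
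primes dividing $d$, we can lift $\alpha$ to a homomorphism
$G_\QQ\to\ZZ/4\ZZ$. Its second binary digit $\psi_\alpha$ satisfies
$d\psi_\alpha=\alpha\cup\alpha$. Define $\psi_\beta$ likewise and put
$$\varepsilon_0=\psi_\alpha\cup\beta+\psi_\beta\cup\alpha.$$
This cochain does not depend on $E$, and \eqref{eq:sum} is the coboundary of
$\varepsilon_0+\rho\cup(\alpha\cdot\beta)$. So we may choose the two cochains
$\varepsilon$ in \eqref{eq:CT} to have this sum. The sum of the two pairings is
then the sum over $v$ of the invariants of
\begin{equation}\label{eq:local}
(\tilde\alpha-\tilde\alpha_v)\cup\beta e_2+(\tilde\beta-\tilde\beta_v)\cup\alpha e_2
+\rho\cup(\alpha\cdot\beta)+\varepsilon_0.
\end{equation}

On $G_v$, either one of $\alpha,\beta$ vanishes or the two are equal. If, say,
$\alpha$ vanishes, we take $\tilde\alpha_v=0$, and the first three terms of
\eqref{eq:local} are zero. If $\alpha=\beta$ on $G_v$, we take
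$\tilde\alpha_v=\tilde\beta_v$. The first two terms then cancel, and the third
is $\rho\cup\alpha$. On $G_v$ the cocycle $(\rho+\alpha)\cup\alpha$ is a
coboundary, being a coefficient of $d(\tilde\alpha-\tilde\alpha_v)$, and so is
$\alpha\cup\alpha=d\psi_\alpha$. Hence $\rho\cup\alpha$ is a coboundary. In all
cases $\varepsilon_0$ is a cocycle on $G_v$, cohomologous to \eqref{eq:local}.
The sum of the two pairings is therefore $\sum_v\inv_v\varepsilon_0$. This
applies to $E^{(d)}$ as well, which proves the first claim.

Now let $\alpha=\chi_p$ and $\beta=\chi_q$, with lifts of conductors $p$ and $q$.
Then $\varepsilon_0$ vanishes at $\infty$ and is unramified outside $p$ and $q$.
On $G_q$ we have $\alpha=0$, and $\psi_\alpha$ is an unramified character, which
is non-zero precisely if $\left(\frac qp\right)_4=-1$. As $\beta$ is ramified at
$q$, this is also the condition for $\inv_q\varepsilon_0\neq0$. The computation
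at $p$ is symmetric.
\end{proof}

\begin{lemma}\label{lem:primes}
Every alternating $m\times m$ matrix over $\FF_2$ is the matrix of $B$ in the
basis $\chi_{p_1},\ldots,\chi_{p_m}$, for some admissible $d=p_1\cdots p_m$.
\end{lemma}

\begin{proof}
Suppose that $p_1,\ldots,p_{j-1}$ have been chosen, and let $k$ be the cyclotomic
field of conductor $8p_1\cdots p_{j-1}$. The elements $\sqrt{p_i}\in k$ are
independent modulo squares, because the fourth root of a square-free integer
greater than $1$ lies in no Abelian extension of $\QQ$. By Chebotarev's theorem
there is a prime $p_j$, split completely in $k$, for which the symbols
$\bigl(\frac{p_i}{p_j}\bigr)_4$ with $i<j$ have any prescribed signs. Since
$p_j\equiv1\pmod{p_i}$, the symbols $\bigl(\frac{p_j}{p_i}\bigr)_4$ are all $1$.
\end{proof}

We now use $B$ to restrict the subspaces of $U\otimes\Delta$ that can come from
rational points. We write $^\vee$ for the dual space. For
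$H\subset U^\vee\otimes\Delta^\vee$, let $H^\perp\subset U\otimes\Delta$ be its
annihilator, and put
$$U(H)=\{\alpha\in U:\alpha\otimes\Delta\subset H^\perp\}.$$
We view elements of $\bigwedge^2H$ as alternating forms on $U\otimes\Delta$.

\begin{prop}\label{prop:obstruction}
Let $H\subset U^\vee\otimes\Delta^\vee$ be a subspace such that
$H^\perp\subset\mu(E_2(\QQ))$ for an elliptic curve $E_2$ with
$E_2[2]\simeq\Delta$. Let $H_0$ be the span of the pure tensors in $H$, and let
$H_1$ be any complement of $H_0$ in $H$. Then $U(H_0)$ has codimension at most
$\dim H_0$ in $U$, and there is $\omega\in\bigwedge^2H_1$ with
$$B=\omega^\flat\quad\text{on }U(H_0).$$
In particular, the rank of $B$ is at most $2\dim H$.
\end{prop}

\begin{proof}
If the $u_i\otimes w_i$ form a basis of $H_0$, then $U(H_0)=\bigcap\ker u_i$.
This gives the bound on the codimension.

We claim that $U(H_0)\otimes\Delta\subset\Sel(E_2/\QQ)$. Fix a place $v$.
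Restriction to $G_v$ has the form $\alpha\mapsto u(\alpha)\chi$, with
$u\in U^\vee$ and $\chi$ a character of $G_v$. If $u$ vanishes on $U(H_0)$, there
is nothing to check at $v$. Otherwise no $u\otimes w$ with $w\neq0$ lies in $H$.
This means that $u\otimes1:H^\perp\to\Delta$ is onto. Since $H^\perp$ comes from
rational points, we get $\chi\otimes\Delta\subset\mu(E_2(\QQ_v))$, and the claim
follows.

The Cassels-Tate pairing of $E_2$ is thus defined on $U(H_0)\otimes\Delta$. Its
kernel contains all elements of this space that are annihilated by $H_1$, as
these lie in $H^\perp$. So it is the restriction of some
$\omega\in\bigwedge^2H_1$, and Proposition~\ref{prop:invariant} gives
$B=\omega^\flat$ on $U(H_0)$. Finally, $\omega^\flat$ has rank at most
$2\dim H_1$, and restricting $B$ to $U(H_0)$ lowers its rank by at most
$2\dim H_0$.
\end{proof}

\subsection{Twists of rank zero}

To pass from Selmer groups to $\Sha$ we twist by one more prime. Formula
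\eqref{eq:twist} below is a case of a theorem of Smith
\cite[Theorem~3.2]{Smith}, and we derive it by his method.

\begin{prop}\label{prop:rankzero}
Let $d=p_1\cdots p_m$ be admissible and put $V_0=\Sel(E^{(d)}/\QQ)$. There are
infinitely many primes $\ell$ such that $d\ell$ is admissible,
$E^{(d\ell)}(\QQ)$ is finite, and the subspace
$V_0\subset\Sel(E^{(d\ell)}/\QQ)$ maps isomorphically onto
$\Sha(E^{(d\ell)}/\QQ)[2]$.
\end{prop}

\begin{proof}
The local Kummer images are isotropic for the cup product. So for $a,b\in V_0$
the class of $a\cup b$ is everywhere locally trivial, and
$a\cup b=d\gamma_{a,b}$ for a cochain $\gamma_{a,b}:G_\QQ\to\FF_2$. Let $L/\QQ$
be a finite Galois extension through which all $a$ and all $\gamma_{a,b}$ factor.
Let $S$ be the set of primes ramified in $L$; it contains $2$ and the $p_i$.
Without changing $S$ we may assume that $L$ contains $\sqrt{-1}$ and $\sqrt q$
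for all $q\in S$.

Let $\sigma\in\Gal(L/\QQ)$ be a product of squares, and let $\ell\notin S$ be a
prime with Frobenius $\sigma$. Then $d\ell$ is admissible and $\chi_\ell$ is
trivial at all places in $S\cup\{\infty\}$. We claim that
\begin{equation}\label{eq:twist}
\langle a,b\rangle_{E^{(d\ell)}}=\langle a,b\rangle_{E^{(d)}}+\gamma_{a,b}(\sigma).
\end{equation}
Identify the two groups of $4$-torsion points, so that the Galois actions differ
by $(-1)^{\chi_\ell}$. In \eqref{eq:CT}, use the same $\tilde a$ for both curves,
chosen to vanish wherever $a$ does. Twisting adds $\chi_\ell\cup a$ to
$d\tilde a$, so we can add $\chi_\ell\cup\gamma_{a,b}$ to $\varepsilon$. If
$\tilde a_v$ and $\tilde a_v'$ are the local lifts for the two curves, then the
local cocycles differ by
$$(\tilde a_v-\tilde a_v')\cup b+\chi_\ell\cup\gamma_{a,b}.$$
For $v\in S\cup\{\infty\}$ we take $\tilde a_v=\tilde a'_v$, and this is zero.
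For the other $v\neq\ell$ both curves have good reduction, so all cochains in
this expression are unramified and its invariant is $0$. On $G_\ell$ we have
$a=b=0$, so $\gamma_{a,b}$ is an unramified character and the invariant is
$\gamma_{a,b}(\sigma)$. This proves \eqref{eq:twist}.

We have $\gamma_{a,b}(gh)=\gamma_{a,b}(g)+\gamma_{a,b}(h)+e(a(g),b(h))$. Hence
$\gamma_{a,b}$ is additive on products of squares, and
$\gamma_{a,b}(\tau^2)=e(a(\tau),b(\tau))$. Take the basis $a_i,b_i$
($0\leq i\leq m$) of $V_0$ with $a_0,b_0$ as in Lemma~\ref{lem:selmer} and
$a_i=\chi_{p_i}e_1$, $b_i=\chi_{p_i}e_2$ for $i\geq1$. Among
$\sqrt{-1},\sqrt2,\sqrt{p_1},\ldots,\sqrt{p_m}$, let $\tau_0$ negate just the
first two, and for $i\geq1$ let $\tau_i$ negate just $\sqrt{p_i}$. Then
$e(a_i(\tau_i),b_i(\tau_i))=1$, and all other basis elements vanish on $\tau_i$.

Take $\sigma=\prod\tau_i^{2t_i}$ with $t_i\in\{0,1\}$. By \eqref{eq:twist},
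twisting adds $t_i$ to the entries $(a_i,b_i)$ and $(b_i,a_i)$ of the matrix of
the pairing on $V_0$, and changes nothing else. The Pfaffian of the new matrix
is a polynomial of degree at most $1$ in each $t_i$, in which $t_0\cdots t_m$ has
coefficient $1$. So it is non-zero at some point of $\FF_2^{m+1}$.

For this choice, Chebotarev's theorem gives infinitely many $\ell$ for which the
pairing of $E^{(d\ell)}$ is non-degenerate on $V_0$. Then
$V_0\cap\mu(E^{(d\ell)}(\QQ))=0$. By Lemma~\ref{lem:selmer}, $V_0$ has
codimension $2$ in the Selmer group, while the dimension of
$\mu(E^{(d\ell)}(\QQ))$ is $2$ plus the rank. The proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ten}]
(a) By Lemma~\ref{lem:primes}, choose $d$ with $2n$ prime factors such that $B$
is non-degenerate. Let $D=d\ell$ be as in Proposition~\ref{prop:rankzero}. Then
$E^{(D)}(\QQ)$ is finite, $\Sha(E^{(D)}/\QQ)[2]$ has dimension $4n+2$, and
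$U\otimes\Delta$ injects into it.

Given $A$, let $V$ be the part of $U\otimes\Delta$ that is visible in $A$, and
take $V'$ as in Lemma~\ref{lem:nec}. In case (a) of that lemma, $V'$ has
codimension at least $2n$ in $U\otimes\Delta$. In case (b) it has codimension at
least $n$, by Proposition~\ref{prop:obstruction}. So $V$ has codimension at
least $n-2$, as required.

(b) Choose $d$ with six prime factors such that, for a basis $u_1,\ldots,u_6$ of
$U^\vee$,
$$B=u_1\wedge u_2+u_3\wedge u_4+u_5\wedge u_6+u_1\wedge u_4,$$
and let $D=d\ell$ as before. Let $w_1,w_2$ be the basis dual to $e_1,e_2$. Put
$$h_1=u_1\otimes w_1+u_2\otimes w_2,\qquad h_2=u_3\otimes w_1+u_4\otimes w_2,
\qquad J=\langle h_1,h_2\rangle.$$
The space $J$ contains no non-zero pure tensor, and
$(h_1\wedge h_2)^\flat=u_1\wedge u_4+u_2\wedge u_3$. By inspection:
\begin{itemize}
\item[(1)] $B$ and $B+(h_1\wedge h_2)^\flat$ are non-degenerate on $U$;
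\item[(2)] for each non-zero $h\in J$, the space $U(h)$ has dimension $4$ and $B$
is non-degenerate on it;
\item[(3)] $U(J)$ has dimension $2$ and $B$ is non-zero on it.
\end{itemize}
Note also that $(h\wedge f)^\flat$ vanishes on $U(h)$, for any $f$.

The space $J^\perp$ has dimension $10$. Suppose that it is visible in an Abelian
surface. The subspace $V'$ of Lemma~\ref{lem:nec} has dimension at least
$8>\dim U$, so case (b) of that lemma holds. Hence
Proposition~\ref{prop:obstruction} applies to some $H\supset J$ of dimension
$4$. We obtain a contradiction for each value of $k=\dim H_0$. Recall that
$\dim U(H_0)\geq6-k$.

If $k=0$, then $B=\omega^\flat$ on $U$. If $\omega\in J\wedge H$, then $B$
vanishes on $U(J)$, contrary to (3). Otherwise we can write
$\omega=c\,h_1\wedge h_2+f\wedge f'$ with $c\in\FF_2$, where $f,f'$ is a suitable
basis of $H$ modulo $J$. Then $B+c(h_1\wedge h_2)^\flat$ has rank at most $4$,
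contrary to (1).

If $k=1$, we can take $H_1\supset J$. As $\dim H_1=3$, we have
$\omega=h\wedge f$ with $0\neq h\in J$. So $B$ vanishes on $U(h)\cap U(H_0)$,
which has dimension at least $3$, contrary to (2).

If $k=2$ and $H_0\cap J=0$, we take $H_1=J$. Then one of the two forms in (1)
vanishes on $U(H_0)$. This is impossible, since $\dim U(H_0)\geq4$.

If $k=2$ and $H_0$ contains a non-zero $h\in J$, then
$U(H_0)=U(h)\supsetneq U(J)$. So $J\not\subset H_0$, and we can choose $H_1$ to
contain a non-zero $h'\in J$. Then $\omega=h'\wedge f$, and $B$ vanishes on
$U(J)$, contrary to (3).

If $k=3$, then $\omega=0$ and $H_0$ contains a non-zero $h\in J$. So $B$ vanishes
on the subspace $U(H_0)$ of $U(h)$, of dimension at least $3$, contrary to (2).

If $k=4$, then $\omega=0$ and $U(H_0)=U(J)$, contrary to (3).

Thus a basis of $J^\perp$ gives the required ten elements.
\end{proof}

\section{Effectivity and an example}

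The proof of Theorem~\ref{thm:three} gives the following procedure, which starts
from Selmer classes lifting three independent elements $\xi_i$.
\begin{enumerate}
\item Choose $x,y,z$ as in Lemma~\ref{lem:lift}. In Case 3 one can take for $M$
the image of the torsion subgroup of $E_1(K)$.
\item Compute a quartic model for $x+y$, and the elements $\alpha,\beta\in F^*$.
\item Enumerate pairs $a,b\in K^*$ until the conic \eqref{eq:conic} is everywhere
locally soluble.
\item Parametrise the conic, and take the Jacobians of the curves \eqref{eq:E2}.
\end{enumerate}
Each test in step (3) is a finite computation with Hilbert symbols, and the
search terminates by Proposition~\ref{prop:hasse}.

For two elements any lifts to the Selmer group can be used, as in \cite{Fisher}.
For three elements, the freedom in step (1) to change the lifts is needed.

\medskip
\noindent\textbf{Example. Three Selmer classes that never come from one curve.}
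Let $d=17\cdot89=1513$. We have $89\equiv4\equiv6^4\pmod{17}$ and
$17^{22}\equiv-1\pmod{89}$. So $d$ is admissible and
$B(\chi_{17},\chi_{89})=1$. The classes
$$(1,89,89),\qquad(17,1,17),\qquad(1513,1513,1)$$
lie in $\Sel(E^{(1513)}/\QQ)$ and span a hyperplane $h^\perp$ in
$U\otimes\Delta$. Each of the three components maps this hyperplane onto $U$, so
$h$ is not a pure tensor. For $H=\langle h\rangle$ we therefore have $H_0=0$ and
$\bigwedge^2H=0$. Since $B\neq0$, Proposition~\ref{prop:obstruction} shows that
there is no elliptic curve $E_2$ over $\QQ$ with $E_2[2]\simeq\Delta$ for which
all three classes lie in $\mu(E_2(\QQ))$. This failure resembles the one known
for degenerate fourfold Massey products \cite{GMT,MS}, which suggested looking
for the invariant $B$.

\end{document}
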